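% Claude. Autonomous unpublished manuscript
\input amstex

\define\R{\text{\rm{Re}}\,}
\define\I{\text{\rm{Im}}\,}

\documentstyle {amsppt}
\magnification=\magstep1 \NoRunningHeads

\topmatter
\title
A rescaling proof of the convergence theorems for polynomials with
restricted zeros
\endtitle

\abstract Consider a sequence of polynomials whose coefficients
converge to those of a non-zero formal power series. Kim, Kim and Lee
proved that the convergence is locally uniform in the plane if the
zeros lie in the closed upper half plane, or if the polynomials are
real and have a bounded number of non-real zeros. We obtain both
results, together with the form of the limit, from a single rescaling
argument. The proof is short and self-contained, and it also covers
complex polynomials with a bounded number of zeros outside the half
plane.
\endabstract

\endtopmatter

\document

\heading 1. Introduction \endheading

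The subject of this note is the way in which a restriction on the
zeros of polynomials improves their convergence. For an entire
function $f\not\equiv 0$ and a set $X\subset\Bbb C$, let $N(f;X)$ be
the number of zeros of $f$ in $X$, with multiplicities, and let
$N(0;X)=0$. We write $\Bbb H=\{z:\I z\geq 0\}$, $D_r=\{z:|z|<r\}$ and
$M(r,f)=\max_{|z|=r}|f(z)|$. Following \cite{2}, we say that
$f_n\to f$ {\it weakly} if each Maclaurin coefficient of $f_n$ tends
to the corresponding coefficient of the formal power series $f$, and
{\it strongly} if $f$ is entire and the convergence is uniform on
every compact set.

An entire function belongs to the {\it P\'olya-Obrechkoff class}
$\Cal{PO}$ if it can be written as
$$
cz^m e^{-\alpha z^2+\beta z}\prod_j\left(1-\frac{z}{a_j}\right)e^{z/a_j}
\tag 1.1
$$
with $c,\beta\in\Bbb C$, an integer $m\geq 0$, $\alpha\geq 0$ and
$a_j\in\Bbb H\setminus\{0\}$, subject to $\sum_j|a_j|^{-2}<\infty$ and
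$\sum_j\I(-a_j^{-1})\leq\I\beta$. Requiring $c$, $\beta$ and the $a_j$
to be real gives the {\it Laguerre-P\'olya class} $\Cal{LP}$. The
products of real polynomials with functions in $\Cal{LP}$ form the
class $\Cal{LP}^*$.

Lindwart and P\'olya \cite{5} showed in 1914 that if polynomials with
zeros in $\Bbb H$ converge uniformly on some $D_r$ to a function
$\not\equiv 0$, then they converge strongly to a member of $\Cal{PO}$.
P\'olya \cite{6, \S 4} stated the analogue for $\Cal{LP}^*$, and Benz
\cite{1} showed that weak limits of polynomials with zeros in $\Bbb H$
lie in $\Cal{PO}$. In 2019, M.-H. Kim, Y.-O. Kim and J. Lee \cite{2}
proved that the disk can be dispensed with altogether.

\proclaim{Theorem 1.1 (Kim-Kim-Lee)} Let $\langle f_n\rangle$ be a
sequence of polynomials with no zeros outside $\Bbb H$, converging
weakly to a non-zero formal power series $f$. Then $f\in\Cal{PO}$ and
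the convergence is strong.
\endproclaim

\proclaim{Theorem 1.2 (Kim-Kim-Lee)} Let $\langle f_n\rangle$ be a
sequence of real polynomials with
$\sup_n N(f_n;\Bbb C\setminus\Bbb R)<\infty$, converging weakly to a
non-zero formal power series $f$. Then $f\in\Cal{LP}^*$ and the
convergence is strong.
\endproclaim

The second theorem, which settled a conjecture made by P\'olya in
1915, is the harder one. Indeed, the strong convergence in Theorem 1.1
also follows, after differentiation, from an inequality of Sz\'asz
\cite{7} (see \cite{3}), but that inequality allows no exceptional
zeros. The proof in \cite{2} uses growth estimates of arbitrary genus
and Hadamard's factorization to get a convergence theorem for zeros in
each of the sets $\{z:\R z^p\geq 0\}$. A recurrence argument on a
torus then places the non-real zeros in one of finitely many such
sets. The case $f(0)=0$ is treated separately, by the theorems of
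Gauss-Lucas and Rolle and a translation.

We replace these steps with one change of scale, and prove the
following statement, which contains both theorems.

\proclaim{Theorem 1.3} Let $X$ be $\Bbb H$ or $\Bbb R$, and let
$N\geq 0$ be an integer. Let $\langle f_n\rangle$ be a sequence of
complex polynomials with $N(f_n;\Bbb C\setminus X)\leq N$ for all $n$,
converging weakly to a non-zero formal power series $f$. Then $f$ is
entire, the convergence is strong, and $f=Pg$, where $P$ is a
polynomial of degree at most $N$, and $g\in\Cal{PO}$ if $X=\Bbb H$,
$g\in\Cal{LP}$ if $X=\Bbb R$.
\endproclaim

The idea is to split $f_n$ into a Taylor polynomial of fixed degree
and a remainder. If the remainder catches up with the Taylor
polynomial on smaller and smaller circles, we dilate these circles to
the unit circle. The dilated sequence is then bounded on a disk, so
the classical theory applies to it, and this forces the remainder to
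disappear. The device is in the spirit of Zalcman's rescaling lemma
for normal families \cite{8}, although that lemma is not used.

Section 2 contains the whole proof, the classical part included. From
function theory it needs only Cauchy's estimates, the maximum
principle and Hurwitz's theorem. In Section 3 we recover P\'olya's
conjecture.

\heading 2. Proofs of Theorems 1.1, 1.2 and 1.3 \endheading

The two propositions of this section are essentially the classical
results of \cite{5} and \cite{6}; see also \cite{4, Chapter VIII}.
The estimate (2.1) goes back to Sz\'asz \cite{7}, and appears in a
sharp form in \cite{3, Lemma 2.1}. The exceptional zeros are split off
in Proposition 2.2 as they are in \cite{2}. The new step is the proof
of Theorem 1.3.

\proclaim{Proposition 2.1} Let $\langle f_n\rangle$ be a sequence of
polynomials with no zeros outside $\Bbb H$, such that $f_n(0)=1$ and
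$\langle f_n'(0)\rangle$, $\langle f_n''(0)\rangle$ are bounded. Then
a subsequence converges strongly to a function in $\Cal{PO}$. If all
the zeros of the $f_n$ are real, this function is in $\Cal{LP}$.
\endproclaim

\demo{Proof} Write $f_n(z)=\prod_{j\geq 1}(1+w_{nj}z)$, where
$|w_{n1}|\geq|w_{n2}|\geq\dotsb$ and $w_{nj}=0$ for $j>\deg f_n$. The
map $a\mapsto -1/a$ preserves $\Bbb H\setminus\{0\}$, so
$w_{nj}\in\Bbb H$. Put $\beta_n=\sum_j w_{nj}=f_n'(0)$ and
$\sigma_n=\sum_j|w_{nj}|^2$. Then
$$
\sigma_n=\R\sum_j w_{nj}^2+2\sum_j(\I w_{nj})^2
\leq|f_n'(0)^2-f_n''(0)|+2(\I\beta_n)^2. \tag 2.1
$$
So there is a constant $C$ with $|\beta_n|\leq C$ and $\sigma_n\leq C$,
and consequently $|w_{nj}|^2\leq C/j$. Passing to a diagonal
subsequence, we may assume that $\beta_n\to\beta$, $\sigma_n\to\sigma$
and $w_{nj}\to w_j\in\Bbb H$ for each $j$. By Fatou's lemma for
series,
$$
\sum_j\I w_j\leq\I\beta\qquad\text{and}\qquad
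\alpha:=\frac12\Bigl(\sigma-\sum_j|w_j|^2\Bigr)\geq 0. \tag 2.2
$$

With $E(w,z)=(1+wz)\exp(-wz+|w|^2z^2/2)$, we have
$$
f_n(z)=e^{\beta_nz-\sigma_nz^2/2}\prod_jE(w_{nj},z). \tag 2.3
$$
For bounded $w$ and $z$, Taylor's formula gives
$$
E(w,z)-1=\tfrac12(|w|^2-w^2)z^2+O(|w|^3)=-iz^2w\,\I w+O(|w|^3).
$$
Hence for each $R>0$ there is a constant $K$ such that
$$
\sum_{j\geq J}|E(w_{nj},z)-1|
\leq K|w_{nJ}|\sum_{j\geq J}\left(\I w_{nj}+|w_{nj}|^2\right)
\leq 2KC\sqrt{C/J}
$$
for all $n$, $J$ and $|z|\leq R$. The tails of the product in (2.3)
therefore tend to $1$ uniformly in $n$ and $z\in D_R$, and we may let
$n\to\infty$ factor by factor. Thus $\langle f_n\rangle$ converges
strongly to
$$
e^{\beta z-\sigma z^2/2}\prod_jE(w_j,z)
=e^{-\alpha z^2+\beta z}\prod_j(1+w_jz)e^{-w_jz}.
$$
By (2.2) this function is in $\Cal{PO}$, the $a_j$ of (1.1) being the
numbers $-1/w_j$ with $w_j\ne 0$. If all the $w_{nj}$ are real, so are
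$\beta$ and the $w_j$. \qed
\enddemo

\proclaim{Proposition 2.2} Theorem 1.3 holds under the additional
assumption that $\langle M(\rho,f_n)\rangle$ is bounded for some
$\rho>0$.
\endproclaim

\demo{Proof} By Cauchy's estimates, the $k$-th term of $f_n$ is
$O(2^{-k})$ on $D_{\rho/2}$, uniformly in $n$. So the series $f$
converges there, and $f_n\to f$ uniformly on $D_{\rho/2}$. Let
$m\geq 0$ be the order of $f$ at $0$, and choose $r\in(0,\rho/2)$ so
that $f(z)\ne 0$ for $0<|z|\leq r$. For large $n$ write
$$
f_n=P_nQ_nh_n,
$$
where $Q_n$ is the monic polynomial formed from the zeros of $f_n$ in
$D_r$, and $P_n$ is formed from the zeros outside $X\cup D_r$, with
$P_n(0)=1$. The polynomial $h_n$ has no zeros outside $X$.

By Hurwitz's theorem, $Q_n\to z^m$ strongly. Each $P_n$ is a product
of $N$ factors $1+wz$ with $0\leq|w|\leq 1/r$, so along a subsequence
$P_n$ converges strongly to a product $P$ of the same kind. Then $h_n$
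converges to $f/(z^mP)$ uniformly on $|z|=r/2$, and hence on $D_{r/2}$
by the maximum principle. In particular $h_n(0)\to c\ne 0$, and
Proposition 2.1 applies to $h_n/h_n(0)$. Along a further subsequence,
these polynomials converge strongly to some $h\in\Cal{PO}$, with
$h\in\Cal{LP}$ if $X=\Bbb R$, and $f_n\to(cP)(z^mh)$ strongly. Thus
$f=(cP)(z^mh)$ is entire and has the required form.

The same reasoning extracts from any subsequence of
$\langle f_n\rangle$ one that converges strongly to $f$. Hence the
whole sequence does so. \qed
\enddemo

\demo{Proof of Theorem 1.3} Let $f_n(z)=\sum_kc_{nk}z^k$. Choose $m$
with $\lim_nc_{nm}\ne 0$. Omitting finitely many $n$, we may assume
that $|c_{nm}|\geq\delta>0$. Put
$$
p_n(z)=\sum_{k\leq m}c_{nk}z^k,\qquad q_n(z)=\sum_{k>m}c_{nk}z^k,
$$
and note that $M(r,p_n)\geq\delta r^m$ for all $r>0$, by Cauchy's
estimate. We claim that there is an $r>0$ such that
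$$
M(r,q_n)\leq M(r,p_n)\qquad\text{for all large } n. \tag 2.4
$$
Since $\langle p_n\rangle$ converges strongly, (2.4) implies that
$\langle M(r,f_n)\rangle$ is bounded, and the theorem then follows
from Proposition 2.2.

Suppose that the claim is false, so that for every $r>0$ the
inequality in (2.4) fails for infinitely many $n$. For each fixed $n$
it holds when $r$ is small enough, because $M(r,q_n)=O(r^{m+1})$ as
$r\to 0$. By the intermediate value theorem there are, along a
subsequence, positive radii $r_n\to 0$ with
$$
M(r_n,q_n)=M(r_n,p_n)=:\mu_n\geq\delta r_n^m.
$$
The polynomials $u_n(z)=p_n(r_nz)/\mu_n$ and $v_n(z)=q_n(r_nz)/\mu_n$
satisfy
$$
M(1,u_n)=M(1,v_n)=1. \tag 2.5
$$
As $\deg u_n\leq m$, we may pass to a subsequence along which $u_n$
converges strongly to a polynomial $u$, and $u\not\equiv 0$ by (2.5).
Moreover $v_n\to 0$ weakly, since for each $k>m$ its $k$-th
coefficient has modulus at most $|c_{nk}|r_n^{k-m}/\delta$, which
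tends to $0$.

Thus the polynomials $u_n(z)+v_n(z)=f_n(r_nz)/\mu_n$ converge weakly
to $u$ and are bounded by $2$ on the unit circle. Each has at most $N$
zeros outside $X$, because $X$ is invariant under positive dilations.
By Proposition 2.2, $u_n+v_n\to u$ strongly. So $v_n\to 0$ strongly,
which contradicts (2.5). \qed
\enddemo

\demo{Proof of Theorems 1.1 and 1.2} For Theorem 1.1, apply Theorem
1.3 with $X=\Bbb H$ and $N=0$. The factor $P$ is then constant, so
$f\in\Cal{PO}$. For Theorem 1.2, apply it with $X=\Bbb R$. Both $f$
and $g\not\equiv 0$ are real on the real axis, so $P=f/g$ is a real
polynomial and $f\in\Cal{LP}^*$. \qed
\enddemo

\remark{Remarks} (i) The rescaling argument applies to any family of
polynomials that is stable under $f(z)\mapsto cf(rz)$ for $c,r>0$. If
in such a family uniform convergence on a disk $D_r$ to a non-zero
limit always implies strong convergence, then so does weak convergence
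to a non-zero limit.

(ii) For $X=\Bbb H$ and $N>0$, the reduction to $f(0)\ne 0$ by
differentiation used in \cite{2} is not available. For example, let
$Q$ be a polynomial of degree $d$ with simple real zeros. Then
$F(z)=(z+i)Q(z)$ has just one zero outside $\Bbb H$. But all $d$ zeros
of $F'$ lie outside $\Bbb H$, since $\I(F'/F)<0$ at each point of
$\Bbb H$ where $F\ne 0$.
\endremark

\heading 3. Zeros of Jensen Polynomials \endheading

The $n$-th {\it Jensen polynomial} of a formal power series
$f(z)=\sum_kc_kz^k$ is
$$
J(f,n)(z)=\sum_{k=0}^n\frac{n!}{(n-k)!}c_kz^k.
$$
The deduction made in \cite{2, \S 3} now gives the following.

\proclaim{Theorem 3.1} Let $X$ be $\Bbb H$ or $\Bbb R$, and let $f$ be
a non-zero formal power series with
$N(J(f,n);\Bbb C\setminus X)\leq N$ for all $n$. Then $f$ is entire
and has the form $Pg$ described in Theorem 1.3.
\endproclaim

\demo{Proof} Since $n!/((n-k)!\,n^k)\to 1$ for each $k$, the
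polynomials $J(f,n)(z/n)$ converge weakly to $f$. They have at most
$N$ zeros outside $X$, so Theorem 1.3 applies. \qed
\enddemo

\remark{Remark} The case $X=\Bbb H$, $N=0$ is due to Benz \cite{1}.
The case of $X=\Bbb R$ and real coefficients is P\'olya's conjecture
\cite{6, p.~246} for the class $\Cal{LP}^*$, first proved in
\cite{2, Theorem 3.6}. There it is stated for the Appell polynomials
$z^nJ(f,n)(1/z)$, which have the same number of non-real zeros as the
Jensen polynomials.
\endremark

\Refs

\ref\no 1 \by E. Benz
\paper \"Uber lineare, verschiebungstreue Funktionaloperationen und
die Nullstellen ganzer Funktionen
\jour Comment. Math. Helv. \vol 7 \yr 1934 \pages 243--289 \endref

\ref\no 2 \by M.-H. Kim, Y.-O. Kim and J. Lee
\paper The convergence of a sequence of polynomials and the
distribution of their zeros
\paperinfo arXiv:1903.01140 \yr 2019 \endref

\ref\no 3 \by G. Knese
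\paper Global bounds on stable polynomials
\paperinfo arXiv:1708.01699 \yr 2017 \endref

\ref\no 4 \by B. Ja. Levin
\book Distribution of Zeros of Entire Functions
\bookinfo revised edition, Transl. Math. Monographs, vol. 5
\publ Amer. Math. Soc. \publaddr Providence, RI \yr 1980 \endref

\ref\no 5 \by E. Lindwart and G. P\'olya
\paper \"Uber einen Zusammenhang zwischen der Konvergenz von
Polynomfolgen und der Verteilung ihrer Wurzeln
\jour Rend. Circ. Mat. Palermo \vol 37 \yr 1914 \pages 297--304 \endref

\ref\no 6 \by G. P\'olya
\paper Algebraische Untersuchungen \"uber ganze Funktionen vom
Geschlechte Null und Eins
\jour J. Reine Angew. Math. \vol 145 \yr 1915 \pages 224--249 \endref

\ref\no 7 \by O. Sz\'asz
\paper On sequences of polynomials and the distribution of their zeros
\jour Bull. Amer. Math. Soc. \vol 49 \yr 1943 \pages 377--383 \endref

\ref\no 8 \by L. Zalcman
\paper A heuristic principle in complex function theory
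\jour Amer. Math. Monthly \vol 82 \yr 1975 \pages 813--817 \endref

\endRefs

\enddocument
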